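\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{discussion}[theorem]{Discussion}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\Rg}[1]{R^{(#1)}}

\title[Lex approximations and Hamilton numbers]{A Short Proof of the Recursion for \\ Universal Lex Approximations, \\ and Hamilton Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13D40, 13P10}
\keywords{Hilbert series, lex ideal, regular sequence, Hamilton numbers}

\begin{document}

\begin{abstract}
Let $I$ be a proper homogeneous ideal in a polynomial ring over a field. Extend $I$ to a ring in $N$ variables and take the lex ideal with the same Hilbert function. Ananyan and Hochster proved that its minimal generators of degree at most $d$ do not depend on $N$ for $N \gg 0$, and found a recursion for their number $b_d$. They deduced that two quadrics forming a regular sequence give the Hamilton numbers, increased by one. We give a short proof of these results. The numerator of the Hilbert series of the quotient by $I$ can be written in exactly one way as $\sum_{j\geq 1} z^{j-1}(1-z)^{e_j+1}$ with $e_j \in \Z$, and one count of monomials shows that $e_j = b_j$. The recursion is the equality of coefficients in this expansion, and the result on quadrics reduces to an identity between polynomials of degree four. The proof also shows that $N > b_d$ is enough for stability.
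\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The lex ideal with a given Hilbert function has at least as many minimal generators as any other homogeneous ideal with that Hilbert function, and so it bounds the size of a reduced Gr\"obner basis. With this motivation, Ananyan and Hochster \cite{AH} asked what happens to the lex ideal when the original ideal is fixed and the number of variables grows. Our purpose is to give a simpler proof of their answer.

Fix an arbitrary field $K$. Let $\Rg N = K[x_1,\ldots,x_N]$, and order its monomials lexicographically, with $x_1 > \cdots > x_N$. A monomial ideal is \emph{lex} if, along with any monomial, it contains all larger monomials of the same degree. It is \emph{universal lex} if it stays lex when any number of smaller variables is adjoined. Macaulay's theorem (\cite{Mac}, \cite[Theorem 6.3.1]{HeHi}) says that every homogeneous ideal of $\Rg N$ has the same Hilbert function as exactly one lex ideal. This theorem is needed to pose the question, and it is the only result that our proofs take from the literature.

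Let $I$ be a proper homogeneous ideal of $\Rg h$. For $N \geq h$, let $\cL_{I,N}$ be the lex ideal with the Hilbert function of $I\Rg N$, and let $\fB_d(I,N)$ be the set of its minimal monomial generators of degree at most $d$. The main result of \cite{AH} (Discussion 3.6 and Theorem 3.7 there) is that this set is independent of $N$ for $N \gg 0$, and that its eventual cardinality $b_d(I)$ satisfies an explicit recursion. We prove this in Theorem~\ref{main}, together with the bound $N > b_d(I)$ for stability. For a regular sequence of two quadrics, \cite[Theorems 5.1 and 5.2]{AH} give $b_d(I) = H_{d-2}+1$ for $d \geq 2$, where $H_n$ is the $n$th Hamilton number. We prove this in Theorem~\ref{ham}.

The argument in \cite{AH}, which is the only earlier one that we know, has four stages. It classifies universal lex ideals and computes their Hilbert functions. It studies linear combinations of binomial coefficients as functions of both $N$ and the degree. It extracts the recursion by evaluating a polynomial at $N=0$ and applying binomial identities. Finally, it transforms the recursion for the Hamilton numbers so that the two can be matched by another induction. We work in the opposite direction. We first read a sequence of integers from the Hilbert series, and then check that it counts the generators. The check takes one induction on the degree, within a single polynomial ring, and it produces the generators as it goes. No classification and no manipulation of binomial coefficients is required.

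Several ingredients have earlier sources. The form of the generators of a universal lex ideal, and its Hilbert function, were found by Murai and Hibi \cite[Propositions 1.2 and 1.5]{MuHi}; see also \cite[Theorem 2.4]{AH}, and \cite{HK} for a Stanley decomposition of the quotient. Counting monomials by the first place where they differ from a given one, as in \S\ref{lex}, is the classical device behind Macaulay representations \cite[\S4.2]{BH}. Snellman \cite{Sn} studied numerators of Hilbert series as the number of variables tends to infinity. The generating function for the Hamilton numbers in \S\ref{Ham} is due to Hammond \cite{SylH}. What we add is the use of a single expansion, Lemma~\ref{expand}, to connect these ideas. We prove everything that we use from them.

\begin{notation}
We write $[z^n]F$ for the coefficient of $z^n$ in a power series $F$. For $m \in \Z$ and $r \geq 0$ we put $\binom mr = m(m-1)\cdots(m-r+1)/r!$, so that $[z^r](1-z)^m = (-1)^r\binom mr$. For $m \geq 0$, the number of monomials of degree $r$ in $m$ variables is $[z^r](1-z)^{-m}$. Results of \cite{AH} are numbered as in the arXiv version.
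\end{notation}

\section{Lex ideals in consecutive degrees}\label{lex}

\begin{notation}\label{words}
We write each monomial of degree $n \geq 1$ as $w = x_{i_1}x_{i_2}\cdots x_{i_n}$ with $i_1 \leq \cdots \leq i_n$. Of two distinct monomials of the same degree, the larger one has the smaller index in the first position where they differ. In particular, $w' := x_{i_1}\cdots x_{i_{n-1}}$ is the largest divisor of $w$ of degree $n-1$, and $v > w$ implies $v' \geq w'$ when $v$ also has degree $n$.
\end{notation}

\begin{lemma}\label{count}
Let $d \geq 0$ and let $0 = e_0 \leq e_1 \leq \cdots \leq e_d < N$ be integers. Let $L$ be a lex ideal of $R = \Rg N$, and suppose that $\mu = x_{e_1+1}\cdots x_{e_d+1}$ is the largest monomial of degree $d$ not in $L$. Then the monomials of degree $d+1$ not in $R_1L_d$ are, in decreasing order,
\begin{equation}\label{list}
\mu x_{e_d+1},\ \mu x_{e_d+2},\ \ldots,\ \mu x_N,
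\end{equation}
followed by $T$ others, where
$$T = [z^{d+1}]\sum_{j=1}^d z^{j-1}(1-z)^{e_j+1-N}.$$
\end{lemma}

\begin{proof}
Since $L$ is lex, a monomial $w$ of degree $d+1$ has a divisor in $L_d$ if and only if $w' \in L$, that is, if and only if $w' > \mu$. The monomials with $w' = \mu$ are those in \eqref{list}, and those with $w' < \mu$ are smaller. The monomials for which $w' < \mu$ and the first difference occurs in position $j \leq d$ are exactly the products of $x_{e_1+1}\cdots x_{e_{j-1}+1}$ with a monomial of degree $d+2-j$ in the $N-e_j-1$ variables $x_{e_j+2},\ldots,x_N$. Their number is $[z^{d+2-j}](1-z)^{e_j+1-N}$. Now sum over $j$.
\end{proof}

\section{The case of an arbitrary homogeneous ideal}\label{arb}

\begin{discussion}\label{numerator}
Let $I$ be a proper homogeneous ideal of $\Rg h$. Define $P_I(z)$ and the integers $c_{-n}$ by
$$P_I(z) = (1-z)^h\sum_{t \geq 0}\dim_K(\Rg h/I)_t\,z^t = 1 - \sum_{n \geq 1}c_{-n}z^n.$$
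Adjoining a variable divides a Hilbert series by $1-z$. Hence, for every $N \geq h$, both $\Rg N/I\Rg N$ and $\Rg N/\cL_{I,N}$ have Hilbert series $P_I(z)(1-z)^{-N}$. The ideal $I\Rg N$ has Hilbert series $\sum_n c_{-n}z^n(1-z)^{-N}$, so the $c_{-n}$ are the coefficients of the extended Hilbert function of $I$ in the sense of \cite[Discussion 3.1]{AH}.
\end{discussion}

\begin{lemma}\label{expand}
For any integers $e_1, e_2, \ldots$, the series $F = \sum_{j \geq 1} z^{j-1}(1-z)^{e_j+1}$ has constant term $1$, and for $d \geq 0$,
\begin{equation}\label{coef}
[z^{d+1}]F = -e_{d+1} + \sum_{j=1}^d(-1)^{d-j}\binom{e_j+1}{d-j+2}.
\end{equation}
Consequently, every series in $1+z\Z[[z]]$ has this form for exactly one sequence of integers $e_j$.
\end{lemma}

\begin{proof}
The terms with $j \leq d$ contribute the displayed sum. The terms with $j = d+1$ and $j = d+2$ contribute $-(e_{d+1}+1)$ and $1$, and later terms contribute nothing. Given $F$, the equations \eqref{coef} can be solved uniquely for $e_1, e_2, \ldots$ in turn.
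\end{proof}

\begin{theorem}\label{main}
Let $I$ be a proper homogeneous ideal of $\Rg h$. For each $d \geq 0$, the set $\fB_d(I,N)$ is the same for all $N \gg 0$. Its eventual cardinalities $b_d = b_d(I)$ are the unique integers such that $b_0 = 0$ and
\begin{equation}\label{series}
P_I(z) = \sum_{j \geq 1} z^{j-1}(1-z)^{b_j+1}.
\end{equation}
Equivalently, $b_0 = 0$ and, for all $d \geq 0$,
\begin{equation}\label{rec}
b_{d+1} = c_{-(d+1)} + \sum_{j=1}^d(-1)^{d-j}\binom{b_j+1}{d-j+2}.
\end{equation}
Moreover, whenever $N \geq h$ and $N > b_d$,
\begin{equation}\label{gens}
\fB_d(I,N) = \{\,x_{b_1+1}\cdots x_{b_{j-1}+1}\,x_i \ :\ 1 \leq j \leq d,\ \ b_{j-1} < i \leq b_j\,\}.
\end{equation}
\end{theorem}

\begin{proof}
Use Lemma~\ref{expand} to write $P_I = \sum_{j \geq 1} z^{j-1}(1-z)^{e_j+1}$, and put $e_0 = 0$. Fix $N \geq h$, and let $R = \Rg N$ and $L = \cL_{I,N}$. We show by induction on $d$ that if $N > e_0, \ldots, e_d$, then:
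\begin{enumerate}
\item $e_0 \leq e_1 \leq \cdots \leq e_d$;
\item $\mu_d := x_{e_1+1}\cdots x_{e_d+1}$ is the largest monomial of degree $d$ not in $L$;
\item for $1 \leq j \leq d$, the minimal generators of $L$ of degree $j$ are the $\mu_{j-1}x_i$ with $e_{j-1} < i \leq e_j$.
\end{enumerate}
For $d = 0$ this says only that $\mu_0 = 1 \notin L$. Assume it for $d$, and suppose also that $N > e_{d+1}$. By Lemma~\ref{count}, there are $T + N - e_d$ monomials of degree $d+1$ outside $R_1L_d$. By Discussion~\ref{numerator}, the number outside $L$ is
$$[z^{d+1}]\sum_{j \geq 1} z^{j-1}(1-z)^{e_j+1-N} = T + (N-e_{d+1}-1) + 1 = T + N - e_{d+1},$$
where the three summands come from $j \leq d$, $j = d+1$ and $j = d+2$. Subtracting, we see that $L$ has exactly $e_{d+1}-e_d$ minimal generators of degree $d+1$. In particular $e_{d+1} \geq e_d$. Because $L$ is lex, these generators are the largest monomials of degree $d+1$ outside $R_1L_d$. Since $e_{d+1} < N$, the list \eqref{list} shows that they are the $\mu_dx_i$ with $e_d < i \leq e_{d+1}$, and that the largest monomial of degree $d+1$ outside $L$ is the next entry, $\mu_dx_{e_{d+1}+1} = \mu_{d+1}$. This completes the induction.

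Taking $N$ large in (1) shows that the whole sequence $e_j$ is nondecreasing. By (3), for $N \geq h$ and $N > e_d$ the set $\fB_d(I,N)$ is independent of $N$ and has $e_d$ elements. Thus $b_d = e_d$, which gives \eqref{series} and \eqref{gens}. By \eqref{coef}, the identity \eqref{series} is equivalent to \eqref{rec}.
\end{proof}

\begin{remark}
The set \eqref{gens} involves only $x_1,\ldots,x_{b_d}$, and it generates a universal lex ideal. Indeed, let $J$ be the ideal it generates in $\Rg N$, with $N$ large. Up to degree $d$, $J$ agrees with $\cL_{I,N}$. If $n \geq d$ and $J$ is lex in degree $n$, then a monomial $w$ of degree $n+1$ lies in $J$ exactly when $w'$ does, so $J$ is lex in degree $n+1$ by Notation~\ref{words}. Thus $J$ is lex, and so is its intersection with $\Rg M$ for $b_d \leq M \leq N$.
\end{remark}

\begin{remark}
In the statement of \cite[Theorem 3.7]{AH}, the lower index $d-j+2$ in \eqref{rec} is misprinted as $d-j$. The derivation before that statement and the application in \cite[\S5]{AH} both have $d-j+2$.
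\end{remark}

\section{Hamilton numbers}\label{Ham}

The Hamilton numbers arose from the problem of removing terms from a polynomial equation by Tschirnhaus transformations \cite{SylH}. We use the definition in \cite[\S4]{AH}. Let $\ell_0 = 3$ and
\begin{equation}\label{ell}
\ell_{n+1} = 1 + \sum_{k=0}^n(-1)^{n-k}\binom{\ell_k}{n-k+2}, \qquad n \geq 0.
\end{equation}
Put $H_0 = 1$ and $H_n = \ell_{n-1}-1$ for $n \geq 1$. Thus $H_1, H_2, \ldots$ is the sequence $2, 3, 5, 11, 47, 923, 409619, \ldots$. Theorem~\ref{ham} will show that $\ell_n \geq 3$ for all $n$, so the convention for binomial coefficients with negative upper entry is immaterial here.

The following identity is Hammond's (see \cite{SylH}, and the account in \cite{Cay}).

\begin{proposition}\label{hammond}
In $\Z[[z]]$ we have $\ \sum_{n \geq 0} z^n(1-z)^{\ell_n} = 1-2z$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{expand} with $e_j = \ell_{j-1}-1$. The constant term is $1$, and the coefficient of $z$ is $1-\ell_0 = -2$. For $n \geq 0$, the coefficient of $z^{n+2}$ is the right side of \eqref{ell} minus the left side, which is $0$.
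\end{proof}

\section{The case of two quadrics}\label{two}

\begin{theorem}\label{ham}
Over any field, let $I$ be generated by a regular sequence of two quadratic forms, for example $I = (x_1^2,x_2^2)$. Then $b_1(I) = 0$, $b_2(I) = 2$, and $b_d(I) = \ell_{d-3}$ for $d \geq 3$. That is, $b_d(I) = H_{d-2}+1$ for all $d \geq 2$.
\end{theorem}

\begin{proof}
Factoring out a nonzerodivisor of degree $2$ multiplies a Hilbert series by $1-z^2$. Hence, using Proposition~\ref{hammond} in the last step,
\begin{align*}
P_I(z) = (1-z^2)^2 &= (1-z) + z(1-z)^3 + z^2(1-z)(1-2z)\\
&= (1-z)^{0+1} + z(1-z)^{2+1} + \sum_{d \geq 3} z^{d-1}(1-z)^{\ell_{d-3}+1}.
\end{align*}
By the uniqueness in Theorem~\ref{main}, this is the expansion \eqref{series}.
\end{proof}

\begin{remark}
The sequence $b_1, b_2, \ldots$ is therefore $0, 2, 3, 4, 6, 12, 48, 924, 409620, \ldots$. This agrees with \cite[Theorems 5.1 and 5.2]{AH}. (The abstract and introduction of \cite{AH} have $H_{d-1}$ in place of $H_{d-2}$.) By \eqref{gens}, for $N \geq 7$ the minimal generators of $\cL_{I,N}$ of degree at most $5$ are
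$$x_1^2,\quad x_1x_2,\quad x_1x_3^2,\quad x_1x_3x_4^2,\quad x_1x_3x_4x_5^2,\quad x_1x_3x_4x_5x_6.$$
\end{remark}

\begin{thebibliography}{99}

\bibitem{AH} Tigran Ananyan and Melvin Hochster, \emph{Universal lex ideal approximations of extended Hilbert functions and Hamilton numbers}, arXiv:2003.00589 (2020).

\bibitem{BH} Winfried Bruns and J\"urgen Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{Cay} Arthur Cayley, \emph{James Joseph Sylvester}, in The Collected Mathematical Papers of Arthur Cayley, Vol.~13, Cambridge University Press, paper no.~900.

\bibitem{HK} Azeem Haider and Sardar Mohib Ali Khan, \emph{Stanley's conjecture for critical ideals}, arXiv:0905.0960 (2009).

\bibitem{HeHi} J\"urgen Herzog and Takayuki Hibi, \emph{Monomial ideals}, Springer-Verlag, London, 2011.

\bibitem{Mac} Francis Sowerby Macaulay, \emph{Some properties of enumeration in the theory of modular systems}, Proc. London Math. Soc. (2) {\bf 26} (1927), 531--555.

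\bibitem{MuHi} Satoshi Murai and Takayuki Hibi, \emph{The depth of an ideal with a given Hilbert function}, Proc. Amer. Math. Soc. {\bf 136} (2008), 1533--1538; arXiv:math/0608188.

\bibitem{Sn} Jan Snellman, \emph{Generalised Hilbert numerators II}, arXiv:math/0003097 (2000).

\bibitem{SylH} James Joseph Sylvester and James Hammond, \emph{On Hamilton's numbers}, Phil. Trans. Roy. Soc. {\bf 178} (1887), 285--312.

\end{thebibliography}

\end{document}
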